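\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\sN}{\mathsf N}
\newcommand{\sI}{\mathsf I}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bi}{\bar\imath}
\newcommand{\br}{\bar r}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
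\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Exterior square $L$-functions in families]{On the local exterior square $L$-functions of $\GL_m$ in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Paley--Wiener theorem for the exterior square integrals of Jacquet and Shalika on $p$-adic $\GL_m$. A kernel comes from these integrals if and only if its pairings with every tempered representation are polynomial multiples of the Langlands--Shahidi $L$-function. We deduce that over a Bernstein component the normalised integrals form the radical ideal of an explicit subvariety of codimension two. We also determine the integrals of all co-Whittaker families over the integral Bernstein centre.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\Q_p$ whose residue field has $q$ elements, and let $G=\GL_m(F)$ with $m\ge2$. An irreducible smooth representation $\pi$ of $G$ has three exterior square $L$-functions. The first is the Galois $L$-function
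\[
L(s,\pi,\wedge^2)=L(s,\wedge^2\rec(\pi)),
\]
where $\rec$ is the local Langlands correspondence. The second, $L_{Sh}(s,\pi,\wedge^2)$, comes from the Langlands--Shahidi method \cite{Sha90}, and equals the first by a theorem of Henniart \cite{Hen10}. The third, $L_{JS}(s,\pi,\wedge^2)$, generates the fractional ideal spanned by the integrals $J(s,W,\phi)$ of Jacquet and Shalika \cite{JS90}. Here $W$ is a Whittaker function, and $\phi$ is a Schwartz--Bruhat function if $m$ is even and a constant if $m$ is odd.

Kewat and Raghunathan \cite{KR12} proved that
\begin{equation}\label{pointwise}
L_{JS}(s,\pi,\wedge^2)=L_{Sh}(s,\pi,\wedge^2)
\end{equation}
for square integrable $\pi$. Jo extended this to all irreducible $\pi$ \cite{Jo20}, and then to odd characteristic \cite{Jo23}. The local functional equation is proved in \cite{Mat14,CM15}, the $\epsilon$-factors are compared in \cite{Rag26}, and archimedean fields are treated in \cite{JLST26,JY26}.

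The equality \eqref{pointwise} concerns one representation at a time, and the data that produce the $L$-function are chosen after $\pi$. The integrals vary algebraically with $\pi$, whereas the $L$-function jumps. So \eqref{pointwise} leaves open which functions of the pair $(\pi,s)$ are given by integrals. We show that the conditions imposed by \eqref{pointwise} at the tempered representations are the only ones.

Let $N$ be the group of upper triangular unipotent matrices, with its usual generic character $\psi$. A \emph{Whittaker function} is any function $W$ on $G$, right invariant under an open subgroup, with $W(ug)=\psi(u)W(g)$ for $u\in N$. Its right translate by $g$ is written $gW$. Let $v(g)$ be the valuation of $\det g$, and put $t=q^{-s/2}$. Let $\Gamma^+$ be the space of Whittaker functions $f$ for $\psi^{-1}$ whose restriction $f_k$ to $\{v=k\}$ has compact support modulo $N$ for every $k$, and is zero for $k\ll0$. For $f\in\Gamma^+$ put
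\[
Z(s,W,f)=\sum_k t^k\int_{N\backslash G}W(g)f_k(g)\,dg\ \in\C((t)).
\]
Let $\Lambda_0\subset\C$ be the ring generated by $1/p$ and the roots of unity of $p$-power order. Our main theorem reads as follows.

\begin{theorem}\label{main}
For $f\in\Gamma^+$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] There are finitely many $\alpha_i\in C_c^\infty(G)$ and $\phi_i$ such that, for every Whittaker function $W$,
\[
Z(s,W,f)=\sum_i\int_G\alpha_i(g)\,t^{v(g)}J(s,gW,\phi_i)\,dg .
\]
\item[(b)] For every irreducible tempered $\pi$ and every $W$ in its Whittaker model,
\[
Z(s,W,f)\in L_{Sh}(s,\pi,\wedge^2)\,\C[t,t^{-1}].
\]
\end{enumerate}
These functions $f$ form a representation isomorphic to the compactly induced representation $\cS$ of Section \ref{kernels}. If such an $f$ takes values in a ring $\Lambda$ with $\Lambda_0\subset\Lambda\subset\C$, then the $\alpha_i$ and $\phi_i$ can be chosen with values in $\Lambda$.
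\end{theorem}

This determines the fractional ideal of the integrals over a whole Bernstein component $\Omega$. We view $\Omega$ as a variety of cuspidal supports $x=\{\rho_1,\dots,\rho_k\}$, with ring of functions $\fZ$. Let $\pi_x$ be the irreducible generic representation with support $x$. A \emph{family} is a $\fZ$-valued Whittaker function $\mathbf W$ whose specialisation at each $x$ lies in the Whittaker model of $\pi_x$. With $X=q^{-s}$, we have $J(s,\mathbf W,\phi)\in\fZ((X))$. Define $D\in\fZ[X]$ by
\[
D(x,q^{-s})^{-1}=\prod_iL(s,\rho_i,\wedge^2)\prod_{i<j}L(s,\rho_i\times\rho_j).
\]
Put $\nu=|\det|$. Call a supercuspidal $\rho$ \emph{symplectic} if $L(s,\rho,\wedge^2)$ has a pole at $0$. A \emph{wheel} is a multiset of one of the forms
\begin{gather*}
\{\tilde\rho,\rho,\nu\rho\}\quad(\rho\text{ supercuspidal}),\\
\{\rho,\nu\rho\}\quad\text{or}\quad\{\nu^{-1/2}\rho,\nu^{1/2}\rho\}\quad(\rho\text{ symplectic}).
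\end{gather*}
Let $Y\subset\Omega\times\C^\times$ be the set of $(x,q^{-s})$ such that $\nu^{s/2}x$ contains a wheel. It is either empty or closed of pure codimension two.

\begin{theorem}\label{families}
For $z\in\fZ((X))$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $z$ is a finite sum of integrals $J(s,\mathbf W,\phi)$ of families.
\item[(b)] $z(x)\in L_{Sh}(s,\pi_x,\wedge^2)\,\C[X,X^{-1}]$ whenever $\pi_x$ is tempered.
\item[(c)] $Dz$ lies in $\fZ[X,X^{-1}]$ and vanishes on $Y$.
\end{enumerate}
\end{theorem}

For the component of the unramified principal series, the sums of integrals are therefore exactly the quotients
\[
\frac{g(x_1,\dots,x_m,X)}{\prod_{i<j}(1-x_ix_jX)},
\]
where $g$ is a Laurent polynomial, symmetric in the $x_i$, which for $m\ge3$ vanishes whenever $x_1x_2X=1$ and $x_2=qx_3$. (The normalised spherical function is not a family, since $\pi_x$ need not be spherical.) A hypersurface has codimension one, so we obtain the following corollary.

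\begin{corollary}
The fractional ideal of $\fZ[X,X^{-1}]$ spanned by the integrals of families is principal if and only if $Y$ is empty. In that case it is generated by $D^{-1}$.
\end{corollary}

The last assertion of Theorem \ref{main} also gives a result for co-Whittaker modules in the sense of Helm \cite{Hel16b}. No banality assumption is made on $\ell$.

\begin{theorem}\label{integral}
Let $\ell\ne p$ be a prime. Let $\Lambda$ be the ring of Witt vectors of $\overline{\mathbb F}_\ell$, embedded in $\C$, and let $\fZ_\Lambda$ be the centre of a block of smooth $\Lambda[G]$-modules. The finite sums of Jacquet--Shalika integrals of the universal co-Whittaker module of the block are exactly those $z\in\fZ_\Lambda((X))$ which satisfy the conditions of Theorem \ref{families} on each Bernstein component in the block.

For any co-Whittaker module in the block, over a Noetherian $\Lambda$-algebra $\mathcal A$, the $\mathcal A$-span of the integrals is the $\mathcal A$-span of the images of these series.
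\end{theorem}

We also compute the Jacquet--Shalika $L$-function of every space of Whittaker functions of finite length (Corollary \ref{finitelength}), and prove an Ext-vanishing result (Corollary \ref{ext}).

Theorem \ref{main} contains \eqref{pointwise} (Remark \ref{contains}), but it is not a new proof of it, because Jo's theorem is one of our inputs. The work lies in passing from single representations to all of them at once. We show that the space defined by condition (b) has, up to scalars, only one map to the contragredient of each standard representation. By Jo's theorem this map is non-zero on the subspace defined by (a). The quotient of the two spaces then has no irreducible quotient, and so vanishes. The uniqueness is proved for the $L$-function of any homogeneous representation of $\GL_m(\C)$ of negative degree, by letting partial $\gamma$-factors act on Jacquet modules. We prove nothing here about archimedean fields or positive characteristic.

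Several ideas come from earlier work. Function spaces attached to $L$-functions go back to Braverman and Kazhdan \cite{BK00}; see \cite{HY26} for a spectral definition on the group. Paley--Wiener theorems for spherical varieties, in terms of scattering operators, are proved in \cite{DHS21}. Our kernels are a local form of the unfolding in \cite{JS90}, in the spirit of \cite{SV17}. Moss \cite{Mos16} studied zeta integrals in families and pointed out that $L$-factors do not interpolate. The filtration in Section \ref{filtration} is modelled on \cite{SZ99} and on affine highest weight categories \cite{Kle15}. The name ``wheel'', and the passage from wheel conditions to higher vanishing along segments, come from the shuffle algebras of Feigin and Odesskii; see Negu\c t \cite{Neg23}.

Section \ref{pre} fixes notation. Section \ref{js} expresses the integrals through kernels, and Section \ref{galois} defines the corresponding space on the Galois side. Section \ref{gamma} contains a lemma on $\gamma$-factors. Theorem \ref{main} is proved in Section \ref{proof}, and its consequences in Section \ref{extensions}.

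\section{Notation and Preliminaries}\label{pre}

Representations are smooth and, except in Theorem \ref{integral}, complex. We fix a non-trivial character $\psi$ of $F$ and put $\psi(u)=\psi(\sum u_{i,i+1})$ for $u\in N$. Haar measures are chosen so that open pro-$p$ subgroups have volume in $p^{\Z}$.

\subsection{Segments}
For an irreducible representation $\pi$ of $\GL_k(F)$ we put $\deg\pi=k$. Its \emph{exponent} is the real number $\mu(\pi)$ for which $\nu^{-\mu(\pi)}\pi$ has unitary central character. We identify an essentially square integrable representation with its segment $(\rho,\nu\rho,\dots,\nu^{l-1}\rho)$, and call $l$ its length \cite{Zel80}. Its parameter is $\bigoplus_i\rec(\nu^i\rho)$. The monodromy operator $\sN$ maps each summand isomorphically onto the next and kills the last.

Let $\sI$ be the inertia group and $\Fr$ a geometric Frobenius element. For a Weil--Deligne representation $V$ put $V^{\sI}_{\sN}=V^{\sI}\cap\ker\sN$. Then
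\[
q\,\Fr\,\sN=\sN\,\Fr,\qquad L(s,V)=\det(1-q^{-s}\Fr\mid V_{\sN}^{\sI})^{-1}.
\]

Let $M$ be a block diagonal Levi subgroup. We write $i_M$ and $\bi_M$ for normalised induction from the upper and the lower triangular parabolic subgroup, and $\br_M$ for the normalised Jacquet functor of the lower one. The functor $\br_M$ has right adjoint $\bi_M$. By Bernstein's second adjointness theorem it has left adjoint $i_M$.

A product of segments of the same exponent is irreducible and generic, and each cuspidal support carries exactly one irreducible generic representation \cite{Zel80}. Let $\fm$ be a multiset of segments of total degree $m$, with distinct exponents $\mu_1>\dots>\mu_k$. Let $\xi_i$ be the product of its segments of exponent $\mu_i$. Then $\xi_\fm=\xi_1\otimes\dots\otimes\xi_k$ is a representation of a Levi subgroup $M=M_\fm$. We call $i_M\xi_\fm$ a \emph{standard representation}, and put $\nabla_\fm=\bi_M\xi_\fm$.

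By the Langlands classification, $i_M\xi_\fm$ has a unique irreducible quotient $\pi_\fm$, which is also the unique irreducible subrepresentation of $\nabla_\fm$. The map $\fm\mapsto\pi_\fm$ is a bijection onto the irreducible representations. The contragredient of $\nabla_\fm$ is the standard representation with quotient $\tilde\pi_\fm$.

\subsection{The Bernstein centre}
We use the following facts \cite{Ber84,Ren10}. A representation $V$ in a component $\Omega$ is finitely generated if and only if $V^K$ is a finite $\fZ$-module for every compact open subgroup $K$. The product $\fZ_M$ of the centres of the components of $M$ above $\Omega$ is a finite $\fZ$-algebra. The functors $i_M$, $\bi_M$ and $\br_M$ are exact and $\fZ$-linear, and preserve finite generation.

Let $\Gamma_G\subset\Gamma^+$ consist of the functions with compact support modulo $N$, and define $\Gamma_M$ in the same way. Bushnell and Henniart \cite[Theorems 2.2 and 4.2]{BH03} proved that each Bernstein component of $\Gamma_G$ is finitely generated, and that
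\begin{equation}\label{bh}
\br_M\Gamma_G\simeq\Gamma_M .
\end{equation}
Up to a modulus character, this isomorphism is induced by integration over the lower unipotent radical.

We grade $\Gamma_G$ and $\Gamma_M$ by giving degree $k$ to the functions supported on $\{v=k\}$. Then \eqref{bh} preserves degrees. An element $z$ of $\fZ$ or $\fZ_M$ has degree $k$ if $z(\pi\otimes a^{-v})=a^kz(\pi)$ for all $a\in\C^\times$. Multiplication by $a^v$ is an isomorphism $\Gamma_G\otimes a^v\to\Gamma_G$. Hence the $\Omega$-component of $\Gamma_G$ is a graded $\fZ$-module.

\begin{lemma}\label{graded}
Let $A\in\fZ$ be the sum of $1$ and terms of positive degree. Let $V'\subset V$ be graded $\fZ$-modules and $R$ a flat $\fZ$-algebra. Then $A$ is injective on $V\otimes R$, and
\[
(V\otimes R)\cap(V'\otimes R)[1/A]=V'\otimes R .
\]
\end{lemma}

\begin{proof}
Multiplication by $A$ preserves the term of lowest degree, so it is injective on $V$ and on $V/V'$. Flat base change preserves injectivity.
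\end{proof}

\section{The integrals of Jacquet and Shalika}\label{js}

\subsection{The local integrals}
Put $n=\lfloor m/2\rfloor$. Let $\sigma$ be the matrix of the permutation $i\mapsto2i-1$, $n+i\mapsto2i$ ($1\le i\le n$), which fixes $m$ if $m$ is odd. According as $m$ is even or odd, let $H=H_m$ be the group of matrices
\[
h=\sigma\begin{pmatrix}g&S\\0&g\end{pmatrix}\sigma^{-1}
\qquad\text{or}\qquad
h=\sigma\begin{pmatrix}g&S&b\\0&g&0\\0&0&1\end{pmatrix}\sigma^{-1},
\]
with $g\in\GL_n(F)$. We put $H_1=\{1\}$. The character $\theta(h)=\psi(\tr Sg^{-1})$ agrees with $\psi$ on $H\cap N$.

Let $e_m=(0,\dots,0,1)$, and let $\mathcal V$ be the closure of $e_mH$. For even $m$ this is the space of rows supported at the even positions. For odd $m$ it is a point. For $\phi\in C_c^\infty(\mathcal V)$, the integral of \cite{JS90} is
\[
J(s,W,\phi)=\int_{H\cap N\backslash H}W(h\sigma)\,\theta(h)^{-1}\phi(e_mh)\,|\det h|^{(s+2n-m)/2}\,dh,
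\]
with respect to a right invariant measure. We read it as a formal series in $X$. We shall see below that it is a Laurent series whose coefficients are finite sums. So it makes sense for functions with values in any $\Lambda_0$-algebra. Translating $W$ and $\phi$ by suitable elements of $\sigma^{-1}H\sigma$ and $H$, and scaling by a power of $q$, multiplies it by any given power of $X$.

The next result is due to Kewat and Raghunathan \cite{KR12} for square integrable representations, and to Jo \cite{Jo20} in general.

\begin{theorem}\label{jo}
Let $\Pi$ be a standard representation with irreducible quotient $\pi$. The integrals $J(s,W,\phi)$, with $W$ in the Whittaker model of $\Pi$, span $L(s,\pi,\wedge^2)\,\C[X,X^{-1}]$.
\end{theorem}

\subsection{The kernels}\label{kernels}
Let $P_m$ be the stabiliser of $e_m$ in $G$. We need the following observation.
\begin{enumerate}
\item[($*$)] Let $H_*\subset\GL_k(F)$ be a closed subgroup such that $e_kH_*$ is closed in $F^k\smallsetminus\{0\}$. Then $P_k\cap H_*C$ is compact modulo $P_k\cap H_*$ for every compact $C$.
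\end{enumerate}
Indeed, if $hc\in P_k$, then $e_kh=e_kc^{-1}$ lies in a compact subset of the orbit.

Put $H_m^\circ=H_m\cap P_m$. Let $U_m=\{u(b):b\in F^{m-1}\}$ be the unipotent radical of $P_m$, and $\pr:P_m\to\GL_{m-1}(F)$ the projection. Let $H'=\pr(H_m^\circ)$, a closed subgroup. Let $\mathcal E$ be the affine space of rows in $F^{m-1}$ which agree with $e_{m-1}$ at the odd positions. Then:
\begin{enumerate}
\item[(i)] $u(b)\in H$ if and only if $b$ is supported at the odd positions;
\item[(ii)] $e_{m-1}H'=\mathcal E\smallsetminus\{0\}$, which is dense in $\mathcal E$;
\item[(iii)] $H'\cap P_{m-1}=H_{m-1}^\circ$, and $\theta(h)=\theta(\pr h)\psi(h_{m-1,m})$ for $h\in H_m^\circ$ with $\pr h\in H^\circ_{m-1}$.
\end{enumerate}
For odd $m$ these are clear, since $H'=H_{m-1}$. For even $m$, write the blocks of $h\in H_m^\circ$ as
\[
g=\begin{pmatrix}g'&b'\\0&1\end{pmatrix},\qquad S=\begin{pmatrix}S'&*\\ \eta&a\end{pmatrix}.
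\]
Then $h_{m-1,m}=a$, and $e_{m-1}\pr(h)$ is $e_{m-1}$ plus the row $\eta$ placed at the even positions. If $\eta=0$, then $\pr h$ is the element of $H_{m-1}$ with blocks $g',S',b'$, and $\tr Sg^{-1}=\tr S'g'^{-1}+a$. This gives (i)--(iii).

\begin{lemma}\label{unfold}
\begin{enumerate}
\item For compact $C\subset P_m$, the set $N\cap H_m^\circ C$ is compact modulo $H\cap N$.
\item Let $B$ be a $\Lambda_0$-module and $\chi:H_m^\circ\to q^{\Z}$ a smooth character. Let $\Phi:P_m\to B$ be locally constant and compactly supported modulo $H_m^\circ$, with $\Phi(hg)=\theta(h)^{-1}\chi(h)\Phi(g)$. If
\[
\int_{H\cap N\backslash N}\Phi(ug)\psi(u)\,du=0\qquad\text{for all }g\in P_m,
\]
then $\Phi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Put $N'=\pr N$. By (iii), $\pr$ maps $H\cap N$ onto $H_{m-1}\cap N'$.

(1) Let $u=hc\in N\cap H_m^\circ C$. By (ii), ($*$) and induction, $\pr u$ lies in a fixed compact set modulo $H_{m-1}\cap N'$. After changing $u$ by an element of $H\cap N$, we may assume that $\pr u$ lies in a fixed compact set. Then so does $\pr h$. Hence $h$ and $u$ lie in fixed compact sets modulo $H\cap U_m$.

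(2) For $\eta\in\mathcal E$ put
\[
\wh\Phi(g,\eta)=\int_{H\cap U_m\backslash U_m}\Phi(u(b)g)\psi(\eta b)\,db .
\]
The integrand is well defined by (i), and has compact support by the last step of (1). For a character $\chi'$ of the same kind as $\chi$, we have
\[
\wh\Phi(hg,\eta)=\theta(h)^{-1}\chi'(h)\wh\Phi(g,\eta\pr h),\qquad
\wh\Phi(u(b)g,\eta)=\psi(-\eta b)\wh\Phi(g,\eta).
\]
Fix $g$. By these formulas, (iii) and ($*$), the function $g'\mapsto\wh\Phi(g'g,e_{m-1})$ on $P_{m-1}$ has the equivariance and support required in (2). Its integrals over $H_{m-1}\cap N'\backslash N'$ are the integrals of $\Phi$ in the statement, so it vanishes by induction. Thus $\wh\Phi(g,e_{m-1})=0$ for all $g$. By (ii) and local constancy, $\wh\Phi(g,\eta)=0$ for all $\eta\in\mathcal E$. Fourier inversion, which is valid over $\Lambda_0$, gives $\Phi=0$.
\end{proof}

Consider the $g\in G$ at which a given Whittaker function for $\psi^{\pm1}$ is non-zero and for which $e_mg$ lies in a given bounded set. Let $\mathrm{diag}(a_1,\dots,a_m)$ be the diagonal part of $g$ in an Iwasawa decomposition. The first condition bounds each $|a_i/a_{i+1}|$ from above, and the second bounds $|a_m|$. Hence $v$ is bounded below on this set, and each fibre of $v$ in it is relatively compact modulo $N$. If we also require $g\in HC$ with $C$ compact, the fibres are relatively compact modulo $H\cap N$, by ($*$) and Lemma \ref{unfold}(1). This proves our claim about the coefficients of $J(s,W,\phi)$, and justifies the changes in the order of integration below.

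Let $\cS$ be the representation compactly induced, without normalisation, from the representation $\theta^{-1}\otimes C_c^\infty(\mathcal V)$ of $H$. Its elements are functions $\Phi$ on $G\times\mathcal V$ with $\Phi(hg,w)=\theta(h)^{-1}\Phi(g,wh)$. For $\alpha\in C_c^\infty(G)$ put
\[
\Phi_{\alpha,\phi}(g,w)=\int_H\theta(h)^{-1}\alpha(\sigma^{-1}h^{-1}g)\phi(wh)\,|\det h|^{(2n-m)/2}\,dh,
\]
where $dh$ is a right Haar measure. This lies in $\cS$, since $|\det h|^{(2n-m)/2}dh$ is left invariant. The \emph{kernel} of $\Phi\in\cS$ is
\[
f_\Phi(g)=\int_{H\cap N\backslash N}\Phi(ug,e_m)\psi(u)\,du .
\]

\begin{proposition}\label{kernel}
The map $\Phi\mapsto f_\Phi$ is an injective $G$-map $\cS\to\Gamma^+$. For $\Phi=\Phi_{\alpha,\phi}$ and any Whittaker function $W$,
\begin{equation}\label{zj}
Z(s,W,f_\Phi)=\int_G\alpha(g)\,t^{v(g)}J(s,gW,\phi)\,dg .
\end{equation}
If $f_\Phi$ takes values in a ring $\Lambda$ with $\Lambda_0\subset\Lambda\subset\C$, then $\Phi$ is a finite sum of functions $\Phi_{\alpha,\phi}$ with $\Lambda$-valued $\alpha$ and $\phi$.
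\end{proposition}

\begin{proof}
By ($*$), the function $g'\mapsto\Phi(g'g,e_m)$ on $P_m$ has compact support modulo $H_m^\circ$. So the integral defining $f_\Phi(g)$ is a finite sum. The row $e_mg$ is bounded on the support of $f_\Phi$, so $f_\Phi\in\Gamma^+$. Both sides of \eqref{zj} are equal to
\[
\int_{H\cap N\backslash G}W(g)\Phi(g,e_m)\,t^{v(g)}\,dg .
\]

Apply Lemma \ref{unfold}(2) with $B=\C$ and with $B=\C/\Lambda$, and use the density of $e_mH$ in $\mathcal V$. We find that $\Phi$ is zero if $f_\Phi$ is, and is $\Lambda$-valued if $f_\Phi$ is. Finally, let $K$ be an open pro-$p$ subgroup fixing $\Phi$. The restriction of $\Phi$ to a double coset $HgK$ is $\Phi_{\alpha,\phi}$, where $\phi=\Phi(g,\cdot)$ and $\alpha$ is the characteristic function of $\sigma^{-1}gK$ divided by the volume of $H\cap gKg^{-1}$.
\end{proof}

\section{The Galois $L$-functions in families}\label{galois}

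We now fix a component $\Omega$, and write $\Gamma$ for the $\Omega$-component of $\Gamma_G$.

\subsection{Induced representations}
Consider the square integrable representations $\delta=\delta_1\otimes\dots\otimes\delta_r$ of block diagonal Levi subgroups $M_\delta$ whose inductions lie in $\Omega$. There are finitely many up to unramified twist. From now on $\delta$ runs over a set of representatives.

Let $\cO=\cO_\delta=\C[y_1^{\pm1},\dots,y_r^{\pm1}]$, with each $y_j$ of degree one. For an $\cO$-module $U$, let $(g_j)\in M_\delta$ act on $\delta\otimes U$ by $\delta((g_j))\otimes\prod y_j^{-v(g_j)}$. Put
\[
I_\delta=\bi_{M_\delta}(\delta\otimes\cO).
\]
The fibre at $y\in(\C^\times)^r$ is $I_{\delta,y}=\bi_{M_\delta}\delta_y$, where $\delta_y=\bigotimes_j\delta_jy_j^{-v}$. Restriction to the standard maximal compact subgroup identifies all the fibres with one vector space, and makes $I_\delta$ a free graded $\cO$-module. The centre $\fZ$ acts through a finite graded homomorphism $\fZ\to\cO$.

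Let $[\delta_y]$ be the multiset of the segments of $\delta_y$. We call $(\delta,y)$ \emph{ordered} if their exponents are weakly decreasing. In that case $I_{\delta,y}=\nabla_{[\delta_y]}$. Every $\nabla_\fm$ in $\Omega$ arises in this way.

\begin{lemma}\label{universal}
There is a $G$-map $\cF_\delta:\Gamma\to I_\delta$, preserving degrees, with the following property. For each finite dimensional $\cO$-module $U$, the map $u\mapsto\cF_\delta\otimes u$ is a bijection $U\to\Hom_G(\Gamma,I_\delta\otimes_\cO U)$.
\end{lemma}

\begin{proof}
By \eqref{bh}, the space of homomorphisms is $\Hom_{M_\delta}(\Gamma_{M_\delta},\delta\otimes U)$. Grade $\Gamma_{M_\delta}$ by $\kappa=(v(g_j))_j\in\Z^r$. Multiplying a homomorphism by $y^{-\kappa}$ in degree $\kappa$ identifies this space with $\Hom_{M_\delta}(\Gamma_{M_\delta},\delta)\otimes U$. The first factor is a line, by the existence and uniqueness of Whittaker models. Let $\beta$ span it. We take for $\cF_\delta$ the map which corresponds to $f\mapsto\beta(f)\otimes y^\kappa$ in degree $\kappa$.
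\end{proof}

Let $M$ have blocks of sizes $m_1,\dots,m_k$. A \emph{cutting} $\omega$ of $\delta$ for $M$ divides each segment $\delta_j$ into consecutive, possibly empty, pieces $\delta_{j1},\dots,\delta_{jk}$, in order of increasing exponent, with $\sum_j\deg\delta_{ji}=m_i$ for all $i$.

By the geometric lemma \cite{BZ77} and \cite[9.5]{Zel80}, $\br_MI_\delta$ has a filtration indexed by the cuttings. The quotient attached to $\omega$ is the tensor product over $i$ of the representations induced from $\bigotimes_j\delta_{ji}y_j^{-v}$. It is free over $\cO$, and $\fZ_M$ acts on it through a graded homomorphism $\chi_\omega:\fZ_M\to\cO$. The $\chi_\omega$ are distinct, because for general $y$ the cuspidal support of the quotient determines the pieces.

For a multiset $\fm$ of segments of degrees $n_j$ and lengths $l_j$, put
\[
d(\fm)=\sum_jn_j(l_j^2-1).
\]
The integer $d([\delta_y])$ does not depend on $y$, and we denote it by $d(\delta)$. If $[\delta_y]=\fm$, let $\omega_y$ be the cutting for $M_\fm$ which puts each segment of exponent $\mu_i$, undivided, in the $i$th block.

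\begin{lemma}\label{order}
Let $\fn=[\delta_y]$, and let $\omega$ be a cutting of $\delta$ for $M_\fm$. Suppose that the fibre at $y$ of the quotient attached to $\omega$ has the same cuspidal support as $\xi_\fm$. Then $d(\fn)\le d(\fm)$. If equality holds, then $\fn=\fm$ and $\omega=\omega_y$.
\end{lemma}

\begin{proof}
Let $n_j$ and $\lambda_j$ be the degrees and exponents of the segments of $\delta_y$. Let $n_{ji}$ and $\lambda_{ji}$ be those of their pieces. Put $\|\fn\|^2=\sum n_j\lambda_j^2$, and likewise $\|\fm\|^2=\sum m_i\mu_i^2$. Summing $\deg(\rho)\mu(\rho)^2$ over the common cuspidal support gives
\[
\|\fn\|^2+d(\fn)/12=\|\fm\|^2+d(\fm)/12 .
\]
We have $\sum_jn_{ji}\lambda_{ji}=m_i\mu_i$ and $\sum_in_{ji}\lambda_{ji}=n_j\lambda_j$. For fixed $j$, the $\lambda_{ji}$ increase with $i$ while the $\mu_i$ decrease. Chebyshev's sum inequality therefore gives
\[
\|\fm\|^2=\sum_{i,j}n_{ji}\lambda_{ji}\mu_i\le\sum_{i,j}n_{ji}\lambda_j\mu_i .
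\]
Hence
\[
0\le\sum_{i,j}n_{ji}(\lambda_j-\mu_i)^2\le\|\fn\|^2-\|\fm\|^2=\frac{d(\fm)-d(\fn)}{12}.
\]
If $d(\fn)=d(\fm)$, then $\lambda_j=\mu_i$ whenever $n_{ji}\neq0$. So the $i$th block receives undivided segments of exponent $\mu_i$. Their product is irreducible and generic, and has the cuspidal support of $\xi_i$. It is therefore $\xi_i$.
\end{proof}

\subsection{The space attached to an $L$-function}
Let $\tau$ be an algebraic representation of $\GL_m(\C)$ on which each scalar matrix $a$ acts by a fixed negative power of $a$. In the application $\tau$ is the dual of $\wedge^2$.

For $x=\{\rho_i\}\in\Omega$ let $\tau_x=\tau\circ\bigoplus_i\rec(\rho_i)$, a representation of the Weil group. Since $\rec$ is compatible with twists,
\[
A(x)=\det(1-\Fr\mid\tau_x^{\sI})\det(1-q\,\Fr\mid\tau_x^{\sI})
\]
defines an element $A\in\fZ$. It is the sum of $1$ and terms of positive degree, so Lemma \ref{graded} applies to it. Put
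\[
L_\delta(y)=L(0,\tau\circ\rec(\pi_{[\delta_y]})).
\]
Then $L_\delta^{-1}$ lies in $\cO$ and divides the image of $A$. We define
\begin{equation}\label{def}
\Gamma_\tau=\{f\in\Gamma[1/A]:\ \cF_\delta(f)\in L_\delta I_\delta\text{ for all }\delta\}.
\end{equation}
For each $\fm$ with support in $\Omega$, choose an ordered $(\delta,y)$ with $[\delta_y]=\fm$, and define a $G$-map
\[
\ev_\fm:\Gamma_\tau\to\nabla_\fm,\qquad \ev_\fm(f)=\bigl(L_\delta^{-1}\cF_\delta(f)\bigr)(y).
\]

\section{A Lemma about $\gamma$-factors}\label{gamma}

Let $M$ have $k$ blocks, and let $\mu=(\mu_1>\dots>\mu_k)$ be real numbers. View $\mu$ as the diagonal matrix which is the scalar $\mu_i$ on the $i$th block. Let $\tau'$ be the sum of the eigenspaces of $d\tau(\mu)$ with eigenvalue at most $0$. It is a representation of $\prod_i\GL_{m_i}(\C)$. For a cuspidal support $x$ of $M$, put
\[
c_{M,\mu}(x)=\frac{\det(1-q\,\Fr\mid(\tau'_x)^{\sI})}{\det(1-\Fr\mid(\tau'_x)^{\sI})}.
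\]
Up to a unit of $\fZ_M$ this is $\gamma(0,\tau'_x,\psi)^{-1}$. Its numerator and denominator divide $A$, so it is a unit of $\fZ_M[1/A]$. When $M$ and $\mu$ are those attached to $\fm$, we write $c_\fm$ for $c_{M,\mu}$.

\begin{lemma}\label{gammalemma}
\begin{enumerate}
\item For all $M$, $\mu$ and $\delta$, we have $c_{M,\mu}\,\br_MI_\delta\subset L_\delta\,\br_MI_\delta$.
\item If $[\delta_y]=\fm$, then $L_\delta^{-1}\chi_{\omega_y}(c_\fm)$ lies in $\cO$ and does not vanish at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c=c_{M,\mu}$ and $V=\tau\circ\rec(\pi_{[\delta_y]})$. As $y$ varies, the actions of $\sI$ and $\sN$ on $V$ are constant, and $\Fr$ has entries in $\cO$.

A cutting $\omega$ decomposes $\rec(\pi_{[\delta_y]})$ into $k$ blocks stable under the Weil group. The operator $\sN$ maps the $i$th block into the sum of the blocks of index at least $i$. It is thus a sum of eigenvectors of $\mathrm{ad}(\mu)$ with eigenvalue at most $0$. Hence $\tau'$ defines a Weil--Deligne subrepresentation $V'\subset V$.

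The map $\sN$ identifies the action of $\Fr$ on $V'^{\sI}/V'^{\sI}_{\sN}$ with that of $q\,\Fr$ on $\sN V'^{\sI}$. Cancelling the corresponding factors, we obtain
\begin{equation}\label{scalar}
L_\delta^{-1}\chi_\omega(c)=\det(1-\Fr\mid V_{\sN}^{\sI}/V'^{\sI}_{\sN})\,\det(1-q\,\Fr\mid V'^{\sI}/\sN V'^{\sI})\ \in\cO .
\end{equation}

(1) For each pair $\omega\ne\omega'$, choose a homogeneous $z\in\fZ_M$ with $\chi_\omega(z)\ne\chi_{\omega'}(z)$. Let $b\in\cO$ be the product of the differences. It is homogeneous and non-zero. The kernels of the maps $\chi_\omega:\fZ_M\otimes\cO[1/b]\to\cO[1/b]$ are pairwise comaximal, and their product kills $\br_MI_\delta[1/b]$. So this module is a direct sum of submodules on which $\fZ_M$ acts through the various $\chi_\omega$. By \eqref{scalar},
\[
L_\delta^{-1}c\;\br_MI_\delta\subset\br_MI_\delta[1/b]\cap\br_MI_\delta[1/A].
\]
Every divisor of $b$ is homogeneous. A homogeneous divisor of $A$ divides its term of degree zero, which is $1$. Thus $b$ and $A$ are coprime in the factorial ring $\cO$. Since $\br_MI_\delta$ is free, the intersection is $\br_MI_\delta$.

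(2) For $\omega=\omega_y$, each block is a Weil--Deligne subrepresentation. At the point $y$, the $a$-eigenspace of $d\tau(\mu)$ is the twist by $\nu^a$ of a tempered Weil--Deligne representation. In a tempered one, the eigenvalues of $\Fr$ have absolute value at most $1$ on the kernel of $\sN$, and at least $1$ on its cokernel. The first determinant in \eqref{scalar} involves only $a>0$, so there $\Fr$ has eigenvalues of absolute value less than $1$. The second involves only $a\le0$, so there $q\,\Fr$ has eigenvalues of absolute value at least $q$. Neither determinant vanishes.
\end{proof}

\section{The proof of the main theorem}\label{proof}

We filter $\Gamma$ locally on $\Omega$, show that $\Gamma_\tau$ has a filtration with the same quotients, and then compare $\Gamma_\tau$ with the kernels.

For a subrepresentation $U\subset\br_MV$, let $\langle U\rangle\subset V$ be the image of the adjoint map $i_MU\to V$. For any subrepresentation $V'\subset V$, adjunction gives
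\begin{equation}\label{adj}
\langle U\rangle\subset V'\iff U\subset\br_MV' .
\end{equation}

\subsection{A filtration of $\Gamma$}\label{filtration}

\begin{lemma}\label{selfext}
Let $(\delta,y)$ be ordered, $\fm=[\delta_y]$ and $M=M_\fm$. Let $V$ be a representation of $M$ of finite length, all of whose constituents are $\xi_\fm$. Then $V$ embeds in $\bi^M_{M_\delta}(\delta\otimes U)$ for some finite dimensional $\cO$-module $U$ supported at $y$.
\end{lemma}

\begin{proof}
After an unramified twist on $M$, we may assume that $\delta_y$ is unitary. Let $V'$ be the direct summand of $\br^M_{M_\delta}V$ with the cuspidal support of $\delta_y$. By Frobenius reciprocity, the corresponding summand for $\xi_\fm$ is non-zero. Hence the map $V\to\bi^M_{M_\delta}V'$ is injective.

All constituents of $V'$ are $\delta_y$. To see this, work in one block of $M$ and consider a cutting which contributes. Its first block has total exponent $0$. It receives initial pieces of segments, and these have negative exponent unless they are whole segments. So it receives whole segments, and by induction so does every block. There are as many blocks as segments. Each block therefore receives one segment, which is determined by its cuspidal support.

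Let $z_j\in M_\delta$ be a scalar uniformiser in the $j$th block. It acts on $V'$ by a scalar times a unipotent operator $u_j$. Put
\[
\eta((g_j))=\prod_ju_j^{v(g_j)/\deg\delta_j}.
\]
Twisting the action on $V'$ by $\eta^{-1}$ gives a representation with the same constituents and a unitary central character. By Casselman's criterion \cite[Theorem 4.4.6]{Cas95}, which depends only on the exponents of the Jacquet modules, its matrix coefficients are square integrable modulo the centre. It is therefore unitary, and so is a direct sum of copies of $\delta_y$. The operators $u_j$ act on the multiplicity space. This gives $V'\simeq\delta\otimes U$ with $U$ as required.
\end{proof}

Fix $x\in\Omega$, with maximal ideal $\mathfrak x$, and let $R$ be the completion of $\fZ$ at $\mathfrak x$. We work in the category of smooth representations in $\Omega$ with a commuting action of $R$ which extends that of $\fZ$. Write $\wh V=V\otimes_\fZ R$. We keep the same notation for maps after completion or localisation.

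Below, $\fm$ and $\fn$ run over the finitely many multisets of segments with support $x$. We have $\wh I_\delta=\bigoplus_y\wh I_{\delta,y}$. Here $y$ runs over the points above $x$, $\wh\cO_y$ is the completion of $\cO$ at $y$, and $\wh I_{\delta,y}=I_\delta\otimes_\cO\wh\cO_y$.

For $M=M_\fm$, the ring $\fZ_M\otimes_\fZ R$ is a finite product of local rings. Let $T_\fm V$ be the summand of $\br_MV$ which belongs to the cuspidal support of $\xi_\fm$. The functor $T_\fm$ is exact, with exact left adjoint $i_M$ and exact right adjoint $\bi_M$. Lemma \ref{order} gives
\begin{equation}\label{vanish}
T_\fm\wh I_{\delta,y}=T_\fm\nabla_\fn=T_\fm\pi_\fn=0
\quad\text{if }\fn=[\delta_y]\ne\fm\text{ and }d(\fn)\ge d(\fm).
\end{equation}
If $[\delta_y]=\fm$, only the cutting $\omega_y$ contributes. So $\fZ_M$ acts on $T_\fm\wh I_{\delta,y}$ through $\chi_{\omega_y}$, and $T_\fm\pi_\fm=T_\fm\nabla_\fm=\xi_\fm$.

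Put
\begin{gather*}
E_\fm=\langle T_\fm\wh\Gamma\rangle,\qquad E_d=\sum_{d(\fm)\le d}E_\fm,\\
Q_\fm=T_\fm(\wh\Gamma/E_{d(\fm)-1}),\qquad\Delta_\fm=i_{M_\fm}Q_\fm .
\end{gather*}
If $d(\fm)\le d$, then $T_\fm$ kills $\wh\Gamma/E_d$. So every irreducible subquotient $\pi_\fn$ of $\wh\Gamma/E_d$ has $d(\fn)>d$. It follows that $E_d=\wh\Gamma$ for large $d$. By \eqref{vanish}, it also follows that each $Q_\fm/\mathfrak x^aQ_\fm$ has finite length, with all constituents equal to $\xi_\fm$.

Let $\cF_d:\Gamma\to I_d$ be the direct sum of the maps $\cF_\delta:\Gamma\to I_\delta$ with $d(\delta)=d$. It kills $E_{d-1}$, by \eqref{vanish}.

\begin{proposition}\label{filt}
In the sequence
\[
\bigoplus_{d(\fm)=d}\Delta_\fm\longrightarrow E_d/E_{d-1}\xrightarrow{\ \cF_d\ }\wh I_d,
\]
the first map is bijective and the second is injective.
\end{proposition}

\begin{proof}
The first map is surjective by definition, so we must show that the composite is injective. By \eqref{vanish}, $\Delta_\fm$ maps into the summands $\wh I_{\delta,y}$ with $[\delta_y]=\fm$. It is therefore enough to show that $\Delta_\fm\to\wh I_{\delta,y}$ is injective when $(\delta,y)$ is ordered and $[\delta_y]=\fm$.

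Put $M=M_\fm$ and $B=\bi^M_{M_\delta}(\delta\otimes\wh\cO_y)$. Then $\wh I_{\delta,y}=\bi_MB$, and evaluation at $1$ identifies $T_\fm\wh I_{\delta,y}$ with $B$. Thus $\cF_\delta$ induces a map $\beta:Q_\fm\to B$, and our map factors as
\[
i_MQ_\fm\xrightarrow{\ i_M\beta\ }i_MB\longrightarrow\bi_MB .
\]

The last arrow is adjoint to the identity of $B$. So it is a non-zero $\wh\cO_y$-linear map between free modules. The representation $i_M\bi^M_{M_\delta}(\delta\otimes\cO)$ is irreducible at every unitary point. By Burnside's theorem, applied to the vectors fixed by each compact open subgroup, it is irreducible over every field containing $\cO$. Hence the last arrow is injective.

It remains to see that $\beta$ is injective. By Lemma \ref{selfext}, $Q_\fm/\mathfrak x^aQ_\fm$ embeds in $B\otimes_{\wh\cO_y}U$ for some finite dimensional $U$. The composite
\[
\br_M\Gamma\to Q_\fm\to B\otimes U
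\]
corresponds to a $G$-map $\Gamma\to I_\delta\otimes_\cO U$. By Lemma \ref{universal} this map is $\cF_\delta\otimes u$ for some $u\in U$. The image of $\br_M\Gamma$ spans $Q_\fm$ over $R$, so the map $Q_\fm\to B\otimes U$ is $\beta\otimes u$. Therefore $\ker\beta\subset\mathfrak x^aQ_\fm$ for every $a$. The vectors of $Q_\fm$ fixed by a compact open subgroup form a finite $R$-module, so Krull's theorem gives $\ker\beta=0$.
\end{proof}

Descending induction on $d$ now shows that $E_d=\bigcap_{d'>d}\ker\cF_{d'}$ in $\wh\Gamma$. This has two consequences. First, taking $d=-1$ and varying $x$, we see that
\begin{equation}\label{inj}
\bigoplus_\delta\cF_\delta:\Gamma\to\bigoplus_\delta I_\delta\quad\text{is injective.}
\end{equation}
Second, by flatness, $\cF_d(E_d)$ is the completion of a graded submodule of $I_d$. So Lemma \ref{graded} gives
\begin{equation}\label{sat}
\wh I_d\cap\cF_d(E_d)[1/A]=\cF_d(E_d).
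\end{equation}

\subsection{The structure of $\Gamma_\tau$}

\begin{theorem}\label{structure}
\begin{enumerate}
\item The representation $\Gamma_\tau$ is finitely generated, and
\[
\Gamma_\tau=\sum_{M,\mu}\langle c_{M,\mu}\,\br_M\Gamma\rangle .
\]
\item For every $\fn$ with support in $\Omega$, the map $\ev_\fn$ is non-zero and spans $\Hom_G(\Gamma_\tau,\nabla_\fn)$. Moreover $\Ext^i_G(\Gamma_\tau,\nabla_\fn)=0$ for $i>0$.
\item A subrepresentation of $\Gamma_\tau$ on which every $\ev_\fn$ is non-zero is equal to $\Gamma_\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $f\in\Gamma_\tau$, then $\cF_\delta(Af)\in I_\delta$ for all $\delta$. By \eqref{inj} and Lemma \ref{graded}, $Af\in\Gamma$. So $\Gamma_\tau$ embeds in $\Gamma$, and is finitely generated. It contains each $\langle c_{M,\mu}\br_M\Gamma\rangle$, by Lemma \ref{gammalemma}(1) and \eqref{adj}.

Now complete at $x$. By flatness, $\wh\Gamma_\tau$ is given by \eqref{def} with $\wh\Gamma$ and $\wh I_\delta$ in place of $\Gamma$ and $I_\delta$. Put
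\[
E_d^\tau=\wh\Gamma_\tau\cap E_d[1/A],\qquad E'_\fm=\langle c_\fm T_\fm\wh\Gamma\rangle .
\]
Then $E'_\fm\subset E^\tau_{d(\fm)}$. Also $E'_\fm[1/A]=E_\fm[1/A]$, since $c_\fm$ is a unit of $\fZ_M[1/A]$.

Let $\vartheta$ be the automorphism of $\wh I_d[1/A]$ which multiplies the summand indexed by $(\delta,y)$ by $\chi_{\omega_y}(c_{[\delta_y]})$. Lemma \ref{gammalemma}(2) gives
\[
\vartheta\wh I_d=\bigoplus_{d(\delta)=d}L_\delta\wh I_\delta .
\]
Let $d(\fm)=d$. Then $c_\fm$ and $\vartheta$ act in the same way on $T_\fm\wh I_d[1/A]$, so
\begin{equation}\label{theta}
\cF_d(E'_\fm)=\vartheta\,\cF_d(E_\fm).
\end{equation}
In particular $\vartheta$ maps $\cF_d(E_d)[1/A]$ onto itself. Using \eqref{sat}, we find
\[
\cF_d(E_d^\tau)\subset\vartheta\wh I_d\cap\cF_d(E_d)[1/A]
=\vartheta\,\cF_d(E_d)=\sum_{d(\fm)=d}\cF_d(E'_\fm).
\]
The last sum lies in $\cF_d(E_d^\tau)$, so the inclusion is an equality. By Proposition \ref{filt}, the kernel of $\cF_d$ on $E_d^\tau$ is $E^\tau_{d-1}$. Therefore
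\begin{equation}\label{pieces}
E_d^\tau=E_{d-1}^\tau+\sum_{d(\fm)=d}E'_\fm,\qquad
E_d^\tau/E_{d-1}^\tau\simeq\bigoplus_{d(\fm)=d}\Delta_\fm .
\end{equation}
The first formula shows that the equality in (1) holds after completion at every $x$. Hence it holds.

(2) Complete at the support of $\fn$. If $\fm\ne\fn$, the two adjunctions give
\[
\Ext^i(\Delta_\fm,\nabla_\fn)=\Ext^i(Q_\fm,T_\fm\nabla_\fn)=\Ext^i(T_\fn\Delta_\fm,\xi_\fn).
\]
If $d(\fn)\ge d(\fm)$, the middle group vanishes by \eqref{vanish}. If $d(\fn)<d(\fm)$, the last one does, since $\Delta_\fm$ embeds in $\wh I_{d(\fm)}$.

By Proposition \ref{filt} and \eqref{pieces}, both $\wh\Gamma$ and $\wh\Gamma_\tau$ are filtered by the $\Delta_\fm$, each occurring once. The functor $V\mapsto\wh V$ is exact and left adjoint to the exact forgetful functor. Thus
\[
\Ext_G^i(\Gamma_\tau,\nabla_\fn)\simeq\Ext^i(\Delta_\fn,\nabla_\fn)\simeq\Ext_G^i(\Gamma,\nabla_\fn).
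\]
For $i=0$ the last space is a line, by Lemma \ref{universal}. For $i>0$ it equals $\Ext^i_G(\tilde\nabla_\fn,\mathrm{Ind}_N^G\psi)$, which vanishes because taking $(N,\psi)$-coinvariants is exact.

Let $(\delta,y)$ be the ordered pair which defines $\ev_\fn$. The map $f\mapsto\cF_\delta(f)(y)$ is non-zero by Lemma \ref{universal}. By adjunction it is non-zero on $T_\fn\wh\Gamma$, and hence on $E_\fn$. By \eqref{theta} and Lemma \ref{gammalemma}(2), $\ev_\fn$ is non-zero on $E'_\fn$.

(3) Let $S$ be a proper subrepresentation. By (1), $\Gamma_\tau/S$ has an irreducible quotient $\pi_\fn$. Embedding it in $\nabla_\fn$, we obtain a non-zero map $\Gamma_\tau\to\nabla_\fn$ which kills $S$. By (2), $\ev_\fn$ kills $S$.
\end{proof}

\subsection{The comparison}
From now on $\tau$ is the dual of $\wedge^2$. By \cite{Hen10}, we may replace $L_{Sh}$ by the Galois $L$-function.

\begin{proof}[Proof of Theorem \ref{main}]
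Theorem \ref{jo} shows that (a) implies (b). Let $\mathcal K\subset\Gamma^+$ be the subrepresentation defined by (b). It contains the kernels $f_\Phi$. By Proposition \ref{kernel}, all the remaining assertions follow if every element of $\mathcal K$ is a kernel. We may prove this in each Bernstein component separately.

On vectors of a given level, the centre acts by convolution with compactly supported functions. So it acts termwise on the series $f=\sum f_k$ in $\Gamma^+$. Hence $A$ is invertible on the component $\Gamma^+_\Omega$, and $\Gamma[1/A]\subset\Gamma_\Omega^+$. We claim that
\begin{equation}\label{same}
\mathcal K_\Omega=\Gamma_\tau .
\end{equation}

Let $\lambda$ lie in the contragredient of $I_{\delta,y}$. The form $f\mapsto\lambda(\cF_\delta(f)(y))$, extended by zero to the other components of $\Gamma_G$, is smooth. So it is integration against a Whittaker function $W_\lambda$. The map $\lambda\mapsto W_\lambda$ is non-zero and equivariant, so its image is the Whittaker model of the contragredient of $I_{\delta,y}$. Since $\cF_\delta$ preserves degrees, it extends termwise to $\Gamma^+_\Omega$, and
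\begin{equation}\label{dictionary}
\frac{Z(s,W_\lambda,f)}{L(s,\tilde\pi_{[\delta_y]},\wedge^2)}
=\lambda\bigl((L_\delta^{-1}\cF_\delta(f))(ty)\bigr)
\quad\text{in }\C((t)).
\end{equation}
Here we used $\delta_{ty}=\nu^{-s/2}\delta_y$. This gives $\Gamma_\tau\subset\mathcal K_\Omega$.

Conversely, let $f\in\mathcal K_\Omega$, and let $g_k\in I_\delta$ be the term of degree $k$ in $L_\delta^{-1}\cF_\delta(f)$. If all $|y_j|=1$, then $I_{\delta,y}$ is irreducible and tempered. So (b) and \eqref{dictionary} give $g_k(y)=0$ for large $k$. A non-zero $g_k$ vanishes only on a null subset of the compact torus. We can therefore choose $y$ in this torus at which no non-zero $g_k$ vanishes. It follows that $g_k=0$ for large $k$, that is, $\cF_\delta(f)\in L_\delta I_\delta$. Then $\cF_\delta(Af)$ has finitely many terms for every $\delta$, and \eqref{inj} gives $Af\in\Gamma$. This proves \eqref{same}.

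Let $\fn$ have support in $\Omega$. The contragredient of $\nabla_\fn$ is standard. By Theorem \ref{jo}, there are $\lambda$ and $\phi$ such that $J(s,W_\lambda,\phi)/L(s,\tilde\pi_\fn,\wedge^2)$ is non-zero at $t=1$. Let $\alpha$ be the normalised characteristic function of a compact open subgroup fixing $W_\lambda$. Let $f$ be the $\Omega$-component of the kernel of $\Phi_{\alpha,\phi}$; it is again a kernel. By \eqref{zj} and \eqref{dictionary}, $\lambda(\ev_\fn(f))\ne0$. Theorem \ref{structure}(3) now shows that the kernels exhaust $\mathcal K_\Omega$.
\end{proof}

\begin{remark}\label{contains}
The proofs of Theorem \ref{structure}, \eqref{same} and \eqref{dictionary} do not use the integrals. They show that on every standard representation the quotients $Z(s,W,f)/L(s,\pi,\wedge^2)$, for $f\in\mathcal K$, are Laurent polynomials without a common zero. So Theorem \ref{main} gives back \eqref{pointwise} for all irreducible $\pi$.
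\end{remark}

\section{Consequences of the main theorem}\label{extensions}

\subsection{The wheel conditions}

\begin{proposition}\label{wheel}
Conditions {\rm(b)} and {\rm(c)} of Theorem \ref{families} are equivalent.
\end{proposition}

\begin{proof}
The argument with null sets used for \eqref{same} shows that (b) is equivalent to the following condition: for each $\delta$, the pull-back of $z$ to $\cO_\delta((X))$ lies in $L(s,\pi_{[\delta_y]},\wedge^2)\,\cO_\delta[X^{\pm1}]$. Taking $\delta$ supercuspidal, we see that (b) forces $g=Dz\in\fZ[X^{\pm1}]$. For such $g$, condition (b) says that each pull-back $g_\delta$ is divisible by
\[
C_\delta=\det(1-X\Fr\mid V^{\sI}/V^{\sI}_{\sN}),\qquad V=\wedge^2\rec(\pi_{[\delta_y]}).
\]

Suppose that this holds, and that $\nu^{s/2}x$ contains a wheel. Join the two entries of the wheel that differ by $\nu$ into a segment, and leave all other entries as segments of length one. According to the type of the wheel, $\nu^sV$ has a vector fixed by the Weil group in the summand
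\[
\rec(\tilde\rho)\otimes\rec(\rho),\qquad\wedge^2\rec(\rho),\qquad\text{or}\qquad\rec(\nu^{-1/2}\rho)\otimes\rec(\nu^{1/2}\rho).
\]
This vector is not killed by $\sN$. In the first two cases $\sN$ is injective on the summand. In the third, $\sN$ is the projection onto $\wedge^2\rec(\nu^{1/2}\rho)$, and the fixed vector is alternating. Hence $C_\delta$ vanishes at this point, and so does $g$. This proves (c).

Conversely, suppose that $g$ vanishes on $Y$. The representation $V$ is the direct sum of the tensor products $V_{ij}$ of the parameters of two segments ($i<j$) and the exterior squares $V_{ii}$ of the parameters of single segments. The summand $V_{ij}$ contributes to $C_\delta$ a product of irreducible factors $1-aX/(y_iy_j)$. Different summands contribute coprime factors. Fix one factor, of multiplicity $\kappa$, and a point $(y,q^{-s})$ at which it vanishes. It suffices to show that, with $X=q^{-s}$ fixed, $g_\delta$ vanishes to order at least $\kappa$ at $y$.

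Let $(\rho_1,\rho_2,\dots)$ and $(\rho'_1,\rho'_2,\dots)$ be the $i$th and $j$th segments of $\nu^{s/2}\delta_y$. Let $n_0$ and $n_1$ be the multiplicities of the characters $1$ and $\nu$ of the Weil group in $\nu^sV_{ij}$. The integer $\kappa$ is the rank of $\sN$ from the first isotypic part to the second. So $2\kappa\le n_0+n_1$.

As a representation of the Weil group, $\nu^sV_{ij}$ is the sum of the $\rec(\rho_k)\otimes\rec(\rho'_l)$. If $i=j$ we take only $k\le l$, and replace the term with $k=l$ by $\wedge^2\rec(\rho_k)$. Call $(k,l)$ a \emph{cell} if its term contains $1$ or $\nu$. By Schur's lemma there are exactly $n_0+n_1$ cells. For some integer $c$, they are the pairs in the allowed range with $k+l\in\{c,c+1\}$. The only exception is that, for $i=j$, the pair with $k=l$ is omitted unless $\nu^{c/2-k}\rho_k$ is symplectic.

List the cells by increasing $l-k$. They form a staircase: each is obtained from the preceding one by raising $l$ or lowering $k$ by one. If $i=j$ and there is a cell with $k=l$, it comes first.

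Now deform all entries of the cuspidal support independently, replacing $\rho_k$ by $\nu^{s_k}\rho_k$ and $\rho'_l$ by $\nu^{s'_l}\rho'_l$. Here $s'_l=s_l$ if $i=j$. Attach the linear form $s_k+s'_l$ to the cell $(k,l)$, and call these forms $u_1,u_2,\dots$ in the order of the staircase. Each involves a variable absent from the earlier ones. So they are part of a coordinate system.

If two consecutive forms vanish, the entries occurring in the two cells form a wheel. It is of the first type if three entries occur, and of the second or third type if two occur. Hence $g$ vanishes on each of the subspaces
\[
u_1=u_2=0,\qquad u_3=u_4=0,\qquad\dots,\qquad u_{2\kappa-1}=u_{2\kappa}=0 .
\]
Every monomial in its Taylor series therefore contains a variable from each of these $\kappa$ disjoint pairs. So $g$ vanishes to order at least $\kappa$, and the same holds for its restriction $g_\delta$.
\end{proof}

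\subsection{Families of Whittaker functions}
Let $\Lambda$ and $\fZ_\Lambda$ be as in Theorem \ref{integral}. We recall the following results of Helm (\cite{Hel16a} and \cite[Sections 5 and 6]{Hel16b}). The block contains finitely many complex Bernstein components, and $\fZ_\Lambda$ embeds in the product of their centres. The universal co-Whittaker module is the summand in the block of the compactly induced module $\mathrm{ind}_N^G\psi$ over $\Lambda$. Its $(N,\psi)$-coinvariants are free of rank one over $\fZ_\Lambda$. Its Whittaker model $\cW_\Lambda$ therefore consists of $\fZ_\Lambda$-valued functions, and contains a function $\mathbf W^0$ with $\mathbf W^0(1)=1$.

On a co-Whittaker $\mathcal A[G]$-module in the block, the centre acts through a homomorphism $\fZ_\Lambda\to\mathcal A$. The Whittaker model of the module is the $\mathcal A$-span of the image of $\cW_\Lambda$. Applying this to the representations $\pi_x$, we see that the elements of $\cW_\Lambda$ give families on each component in the block. In particular, every $\Omega$ carries a family $\mathbf W^0$ with $\mathbf W^0(1)=1$.

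\begin{proof}[Proof of Theorem \ref{families}]
Theorem \ref{jo} shows that (a) implies (b). By Proposition \ref{wheel}, it remains to deduce (a) from (b) and (c).

Let $a\in\C^\times$ act on $\fZ((X))$ by sending $z(x,X)$ to $z(x\otimes a^v,a^{-2}X)$. This action fixes $D$ and preserves $Y$. Since $Dz$ is a regular function, $z$ is a finite sum of eigenvectors, each of which satisfies (c). So we may assume that $z=\sum_jz_jX^j$ and that, for some integer $e$,
\[
z_j(x\otimes a^v)=a^{e+2j}z_j(x).
\]
Define an element $\tilde z_j$ of the Bernstein centre by $\tilde z_j(\pi)=z_j(\tilde\pi)$, extended by zero to the other components. It has degree $e+2j$.

Let $K$ be an open pro-$p$ subgroup fixing $\mathbf W^0$. Choose a $K$-invariant, $\Lambda_0$-valued $f^0\in\Gamma_G$, supported on $NK$, with $Z(s,\mathbf W^0,f^0)=1$. Then $f=\sum_j\tilde z_jf^0$ lies in $\Gamma^+$. For $W$ in the Whittaker model of $\pi_x$ we have
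\[
Z(s,W,f)=t^e\,z(x)\int_{N\backslash G}W(g)f^0(g)\,dg,
\]
and $f$ pairs to zero with the representations outside $\Omega$. So $f$ satisfies condition (b) of Theorem \ref{main}. That theorem gives
\[
t^ez=Z(s,\mathbf W^0,f)=\sum_i\int_G\alpha_i(g)\,t^{v(g)}J(s,g\mathbf W^0,\phi_i)\,dg .
\]
The right side is a finite sum. By parity, the terms with $v(g)\not\equiv e\pmod2$ add up to zero. In the others $t^{v(g)-e}$ is a power of $X$, which can be absorbed by a translation. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
The integrals of $\cW_\Lambda$ against $\Lambda$-valued $\phi$ have coefficients in $\fZ_\Lambda$, and satisfy the conditions of Theorem \ref{families}.

Conversely, let $z=\sum z_jX^j\in\fZ_\Lambda((X))$ satisfy these conditions. Repeat the preceding proof on all components of the block at once, with $\mathbf W^0\in\cW_\Lambda$. On $K$-fixed vectors, $z_j$ acts by convolution with a $\Lambda$-valued function, and hence so does $\tilde z_j$. Thus $\tilde z_jf^0$ is $\Lambda$-valued. Since $f^0$ has degree zero, the homogeneous components of $\tilde z_j$ send $f^0$ to the homogeneous components of $\tilde z_jf^0$, which are again $\Lambda$-valued.

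The function $f$ attached to each eigenvector is therefore $\Lambda$-valued. By Theorem \ref{main}, the $\alpha_i$ and $\phi_i$ can be chosen $\Lambda$-valued. So $z$ is a finite sum of integrals of $\cW_\Lambda$. The last assertion follows because the coefficients of the integrals are finite sums, which commute with $\fZ_\Lambda\to\mathcal A$.
\end{proof}

\subsection{Reducible representations}
Let $\cW$ be a $G$-stable space of Whittaker functions of finite length. It need not be a standard representation or have a central character. Let $B=\tilde\cW\otimes\C[t^{\pm1}]$, with the action twisted by $t^{-v}$. On each Bernstein component, $c_{M,\mu}$ acts on $\br_MB\otimes\C(t)$. The next result says that the inverse of the Jacquet--Shalika $L$-function of $\cW$ is the least common denominator of these operators.

\begin{corollary}\label{finitelength}
Let $P\in\C[X^{\pm1}]$. Then $P\cdot J(s,W,\phi)\in\C[X^{\pm1}]$ for all $W\in\cW$ and all $\phi$ if and only if $Pc_{M,\mu}$ preserves $\br_MB$ for all $M$ and $\mu$.
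\end{corollary}

\begin{proof}
We may assume that $\tilde\cW$ lies in $\Omega$. The pairing $Z$ defines a $G$-map $\cF:\Gamma\to B$, which extends to a map $\Gamma[1/A]\to B\otimes\C(t)$. A non-zero Whittaker function pairs non-trivially with $\Gamma_G$. So $\cF$ maps $\Gamma$ onto every fibre of $B$, and $\cF(\Gamma)$ spans $B$ over $\C[t^{\pm1}]$.

By Theorem \ref{main} and \eqref{same}, the first condition says that $P\cF(\Gamma_\tau)\subset B$. By Theorem \ref{structure}(1) and \eqref{adj}, this holds if and only if $Pc_{M,\mu}\br_M\cF(\Gamma)\subset\br_MB$ for all $M$ and $\mu$. This is the second condition.
\end{proof}

Finally, Theorem \ref{main} and \eqref{same} identify the Bernstein components of $\cS$ with the representations $\Gamma_\tau$. So Theorem \ref{structure}(2) gives an analogue of Chan's theorem \cite{Cha23} for the pair $(\GL_{m+1},\GL_m)$.

\begin{corollary}\label{ext}
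For every standard representation $\Pi$, the space $\Ext^i_G(\cS,\tilde\Pi)$ has dimension one for $i=0$ and vanishes for $i>0$.
\end{corollary}

\begin{thebibliography}{JLST26}

\bibitem[Ber84]{Ber84}
J. Bernstein.
Le ``centre'' de Bernstein (r\'edig\'e par P. Deligne).
In {\em Repr\'esentations des groupes r\'eductifs sur un corps local}, pages 1--32. Hermann, Paris, 1984.

\bibitem[BH03]{BH03}
C. J. Bushnell and G. Henniart.
Generalized Whittaker models and the Bernstein center.
{\em Amer. J. Math.}, 125:513--547, 2003.

\bibitem[BK00]{BK00}
A. Braverman and D. Kazhdan.
$\gamma$-functions of representations and lifting.
{\em Geom. Funct. Anal.}, Special Volume, Part I:237--278, 2000.

\bibitem[BZ77]{BZ77}
I. N. Bernstein and A. V. Zelevinsky.
Induced representations of reductive $p$-adic groups. I.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 10:441--472, 1977.

\bibitem[Cas95]{Cas95}
W. Casselman.
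{\em Introduction to the theory of admissible representations of $p$-adic reductive groups}.
Notes, 1995.

\bibitem[Cha23]{Cha23}
K. Y. Chan.
Ext-multiplicity theorem for standard representations of $(\GL_{n+1},\GL_n)$.
{\em Math. Z.}, 303, 2023.

\bibitem[CM15]{CM15}
J. W. Cogdell and N. Matringe.
The functional equation of the Jacquet--Shalika integral representation of the local exterior-square $L$-function.
{\em Math. Res. Lett.}, 22:697--717, 2015.

\bibitem[DHS21]{DHS21}
P. Delorme, P. Harinck, and Y. Sakellaridis.
Paley--Wiener theorems for a $p$-adic spherical variety.
{\em Mem. Amer. Math. Soc.}, 269, 2021.

\bibitem[Hel16a]{Hel16a}
D. Helm.
The Bernstein center of the category of smooth $W(k)[\GL_n(F)]$-modules.
{\em Forum Math. Sigma}, 4:e11, 2016.

\bibitem[Hel16b]{Hel16b}
D. Helm.
Whittaker models and the integral Bernstein center for $\GL_n$.
{\em Duke Math. J.}, 165:1597--1628, 2016.

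\bibitem[Hen10]{Hen10}
G. Henniart.
Correspondance de Langlands et fonctions $L$ des carr\'es ext\'erieur et sym\'etrique.
{\em Int. Math. Res. Not.}, (4):633--673, 2010.

\bibitem[HY26]{HY26}
C.-H. Hsu and H. Yao.
Schwartz spaces on $L$-monoids: non-Archimedean.
arXiv:2607.28507, 2026.

\bibitem[JLST26]{JLST26}
D. Jiang, D. Liu, B. Sun, and F. Tian.
Local Jacquet--Shalika integrals and modifying factors.
arXiv:2609.05220, 2026.

\bibitem[Jo20]{Jo20}
Y. Jo.
Derivatives and exceptional poles of the local exterior square $L$-function for $GL_m$.
{\em Math. Z.}, 294:1687--1725, 2020. See also arXiv:1804.04613.

\bibitem[Jo23]{Jo23}
Y. Jo.
Local exterior square and Asai $L$-functions for $\GL(n)$ in odd characteristic.
{\em Pacific J. Math.}, 322:301--340, 2023.

\bibitem[JS90]{JS90}
H. Jacquet and J. Shalika.
Exterior square $L$-functions.
In {\em Automorphic forms, Shimura varieties, and $L$-functions, Vol. II}, pages 143--226. Academic Press, Boston, 1990.

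\bibitem[JY26]{JY26}
Y. Jo and A. Yadav.
Finite-sum realization of archimedean Asai and exterior-square $L$-factors.
arXiv:2608.12722, 2026.

\bibitem[Kle15]{Kle15}
A. Kleshchev.
Affine highest weight categories and affine quasihereditary algebras.
{\em Proc. Lond. Math. Soc. (3)}, 110:841--882, 2015.

\bibitem[KR12]{KR12}
P. K. Kewat and R. Raghunathan.
On the local and global exterior square $L$-functions of $\GL_n$.
{\em Math. Res. Lett.}, 19:785--804, 2012.

\bibitem[Mat14]{Mat14}
N. Matringe.
Linear and Shalika local periods for the mirabolic group, and some consequences.
{\em J. Number Theory}, 138:1--19, 2014.

\bibitem[Mos16]{Mos16}
G. Moss.
Interpolating local constants in families.
{\em Math. Res. Lett.}, 23:1789--1817, 2016.

\bibitem[Neg23]{Neg23}
A. Negu\c t.
Shuffle algebras for quivers and wheel conditions.
{\em J. Reine Angew. Math.}, 795:139--182, 2023.

\bibitem[Rag26]{Rag26}
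R. Raghunathan.
On the exterior square $\varepsilon$-factors of $GL_n$.
arXiv:2607.04908, 2026.

\bibitem[Ren10]{Ren10}
D. Renard.
{\em Repr\'esentations des groupes r\'eductifs $p$-adiques}.
Cours Sp\'ecialis\'es 17. Soc. Math. France, 2010.

\bibitem[Sha90]{Sha90}
F. Shahidi.
A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups.
{\em Ann. of Math. (2)}, 132:273--330, 1990.

\bibitem[SV17]{SV17}
Y. Sakellaridis and A. Venkatesh.
Periods and harmonic analysis on spherical varieties.
{\em Ast\'erisque}, 396, 2017.

\bibitem[SZ99]{SZ99}
P. Schneider and E.-W. Zink.
$K$-types for the tempered components of a $p$-adic general linear group.
{\em J. Reine Angew. Math.}, 517:161--208, 1999.

\bibitem[Zel80]{Zel80}
A. V. Zelevinsky.
Induced representations of reductive $p$-adic groups. II.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 13:165--210, 1980.

\end{thebibliography}

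\end{document}
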